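\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{esint}
\usepackage{tikz}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Examples of $JN_p$ functions from the ternary Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Takala proved that for every $1<p<\infty$ there is a nonnegative function $f$ such that $f^{1/q}$, $q>1$, belongs to the John-Nirenberg space $JN_q$ exactly when $q>p$. We give a short self-contained proof. Let $w$ equal $(3/2)^k$ on the intervals removed at step $k$ in the construction of the ternary Cantor set. We show that the contribution of any interval to the $JN_q$ sum of $w^{1/q}$ is at most a constant times its Cantor measure. The function $f$ is a perturbation of $w$. The same estimate shows that the vanishing subspace $VJN_p$ lies strictly between $L^p$ and $JN_p$.
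\end{abstract}

\maketitle

\section{Introduction}

The space $JN_p$, $1<p<\infty$, goes back to the paper \cite{JN} in which John and Nirenberg introduced $BMO$. It consists of the integrable functions $u$ on a cube $Q_0$ for which the sums
\begin{equation*}
\sum_i |Q_i| \left( \fint_{Q_i} |u-u_{Q_i}| \right)^p
\end{equation*}
over families of disjoint subcubes are bounded. Here $u_Q=\fint_Q u$ is the mean of $u$ on $Q$. One has $L^p\subset JN_p\subset L^{p,\infty}$.

Dafni, Hyt\"onen, Korte and Yue \cite{DHKY} showed that the first inclusion is strict. Their function is a binary tree of separated towers, with widths $2^{-(k+1/2)^2}$ and heights $2^{k^2/p}$ in generation $k$. They estimate the distances between the towers, sort the test intervals into three classes, and handle the last class with a Carleson packing argument. Much easier examples exist for the dyadic version of $JN_p$, see \cite[Proposition 3.1]{DHKY} and \cite{KM}, but those constructions do not carry over to arbitrary intervals.

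The condition $f^{1/q}\in L^q$ for a nonnegative function $f$ does not depend on $q$, and neither does the condition $f^{1/q}\in L^{q,\infty}$. Takala \cite[Theorem 3.1]{T} discovered that the condition $f^{1/q}\in JN_q$ does: it can hold for all $q>p$ and fail for all $1<q\le p$. His proof tilts the roofs of the towers of \cite{DHKY} and reworks the estimates with four classes of intervals, using the distance bounds and the packing argument from that paper.

In Section \ref{example} we prove Takala's theorem in two short steps. First, we replace the towers by a self-similar function $w$ that is constant on the gaps of the ternary Cantor set. If $\mu$ is the Cantor measure, then
\begin{equation*}
|J| \left( \fint_J \big| w^{1/q}-(w^{1/q})_J \big| \right)^q \le c(q)\,\mu(J)
\end{equation*}
for every interval $J$. Thus $w^{1/q}\in JN_q$ because $\mu$ is a finite measure, and there is no need to classify intervals or to prove a packing condition. Second, we perturb $w$ to a function $f$ with $f^{1/q}-w^{1/q}\in L^q$ for $q>p$, so that no further upper bound for oscillations is needed. The proof uses no earlier result on $JN_p$. In Section \ref{vanishing} the same estimate gives Takala's strict inclusions $L^p\subsetneq VJN_p\subsetneq JN_p$ on an interval.

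Several ideas are taken from earlier work. The binary tree in which all generations have the same mass, and the attention to the largest member of the tree that a given interval meets, come from \cite{DHKY}. The relative size $k^{-1/p}$ of the perturbation and the damping factor in Section \ref{vanishing} come from \cite{T}. The closest relative of $w$ that we know is due to Dafni, Gibara and Takala \cite[Example 3.10]{DGT}. They note that the towers of \cite{DHKY} are placed like the removed middle thirds. Keeping the original parameters, they widen the towers until these fill an interval up to a null set, and they bound the oscillation above the infimum. What is added here is the self-similar choice of $w$, the bound by the Cantor measure, and the reduction of the perturbed function to the inclusion $L^q\subset JN_q$.

All cubes have sides parallel to the axes. Their boundaries do not affect the sums above, so we take the subcubes and subintervals in these sums to be open.

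\section{Preliminaries}

For $1<q<\infty$, a cube $Q$ and $u\in L^1(Q)$, write
\begin{equation*}
F_q(u,Q) := |Q| \left( \fint_Q |u-u_Q| \right)^q .
\end{equation*}

\begin{definition}[$JN_q$]
For a bounded cube $Q_0\subset\mathbb{R}^n$, the space $JN_q(Q_0)$ consists of all $u\in L^1(Q_0)$ with
\begin{equation*}
\|u\|_{JN_q} := \sup \Big( \sum_i F_q(u,Q_i) \Big)^{1/q} < \infty ,
\end{equation*}
where $(Q_i)$ ranges over the countable families of disjoint subcubes of $Q_0$.
\end{definition}

By Minkowski's inequality $\|\cdot\|_{JN_q}$ is a seminorm, so $JN_q(Q_0)$ is a vector space. For any constant $c$ we have $|u_Q-c|\le\fint_Q|u-c|$, and hence
\begin{equation}
\label{constant}
F_q(u,Q) \le 2^q |Q|^{1-q} \left( \int_Q |u-c| \right)^q .
\end{equation}
With $c=0$, H\"older's inequality gives $F_q(u,Q)\le 2^q\int_Q|u|^q$. Therefore $L^q(Q_0)\subset JN_q(Q_0)$.

\section{A function whose roots separate the spaces $JN_q$}
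\label{example}

\begin{theorem}[Takala]
\label{main}
Let $Q_0=[0,1]$. For every $1<p<\infty$ there is a function $f\ge0$ on $Q_0$ such that $f^{1/q}\in JN_q(Q_0)$ for all $p<q<\infty$ and $f^{1/q}\notin JN_q(Q_0)$ for all $1<q\le p$.
\end{theorem}

We call the $2^m$ closed intervals of length $3^{-m}$ that remain after $m\ge0$ steps of the ternary Cantor construction the \emph{blocks} of level $m$. The $2^{k-1}$ open intervals of length $3^{-k}$ removed at step $k\ge1$ are the \emph{gaps} of level $k$, and $U_k$ denotes their union. Thus every block consists of a gap in the middle and two blocks of the next level, its outer thirds. Let $\mu$ be the Cantor measure, that is, the probability measure with $\mu(I)=2^{-m}$ for every block $I$ of level $m$.

Define
\begin{equation*}
w := (3/2)^k \quad \text{on } U_k, \qquad k=1,2,\dots,
\end{equation*}
and put $w:=0$ on the Cantor set, which has Lebesgue measure zero. The function of Theorem \ref{main}, shown in Figure \ref{picture}, is
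\begin{equation*}
f :=
\begin{cases}
(1+k^{-1/p})\,w & \text{on the left half of each gap of level } k,\\
w & \text{elsewhere.}
\end{cases}
\end{equation*}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.4cm,y=0.55cm]
\foreach \xa/\len/\hw/\hf in {9/9/1.5/3, 3/3/2.25/3.84, 21/3/2.25/3.84, 1/1/3.375/5.32, 7/1/3.375/5.32, 19/1/3.375/5.32, 25/1/3.375/5.32}
{
\draw[fill=gray!25] (\xa,0) rectangle ({\xa+\len},\hw);
\draw (\xa,\hw) rectangle ({\xa+\len/2},\hf);
}
\draw (0,0) node[below] {$0$} -- (27,0) node[below] {$1$};
\draw (9,0) node[below] {$1/3$};
\draw (18,0) node[below] {$2/3$};
\end{tikzpicture}
\caption{The function $w$ (shaded) and the increment $f-w$ (white) on the gaps of levels $1$, $2$ and $3$, for $p=2$.}
\label{picture}
\end{figure}

We need two integrals. The first is
\begin{equation}
\label{mass}
\int_{U_k} w = 2^{k-1}\,3^{-k}\,(3/2)^k = \frac12 .
\end{equation}
For the second, let $1<q<\infty$. A block $I$ of level $m$ contains $2^{j-1}$ gaps of level $m+j$ for each $j\ge1$, so
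\begin{equation}
\label{block}
\int_I w^{1/q}
= \sum_{j=1}^\infty 2^{j-1}\,3^{-m-j}\,(3/2)^{(m+j)/q}
= A_q\,|I|^{1-1/q}\mu(I)^{1/q},
\end{equation}
where $A_q:=\frac12\sum_{j\ge1}(2/3)^{j(1-1/q)}<\infty$. In particular $w^{1/q}\in L^1(Q_0)$.

\begin{lemma}
\label{key}
Let $1<q<\infty$. Suppose that $u$ is constant on each gap and that $0\le u\le w^{1/q}$. Then
\begin{equation*}
F_q(u,J) \le (12A_q)^q\,\mu(J)
\end{equation*}
for every open interval $J\subset Q_0$. Consequently $\|u\|_{JN_q}\le 12A_q$.
\end{lemma}

\begin{proof}
Let $P$ be the smallest block containing $J$, let $G$ be its middle gap, and let $c$ be the value of $u$ on $G$. All other gaps in $P$ have a higher level than $G$. Hence both $u$ and $c$ lie between $0$ and $w^{1/q}$ almost everywhere in $P$, and
\begin{equation*}
\int_J |u-c| = \int_{J\setminus G} |u-c| \le \int_{J\setminus G} w^{1/q}.
\end{equation*}

By the minimality of $P$, the interval $J$ meets $G$. So $J\setminus G$ consists of at most two intervals. Each such interval $K$ lies in an outer third of $P$ and contains the endpoint $e$ which that third shares with $G$. Since $J$ is open, $K$ has positive length. Let $I$ be the smallest block containing $K$. Then $e$ is an endpoint of $I$. Let $I'$ be the outer third of $I$ at $e$. The intervals $K$ and $I'$ extend from $e$ in the same direction, and $K\not\subset I'$ by the minimality of $I$. Therefore $I'\subset K\subset J$, which gives
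\begin{equation*}
|I|=3|I'|\le 3|J| \qquad\text{and}\qquad \mu(I)=2\mu(I')\le 2\mu(J).
\end{equation*}
By \eqref{block},
\begin{equation*}
\int_K w^{1/q} \le \int_I w^{1/q} \le 3A_q\,|J|^{1-1/q}\mu(J)^{1/q}.
\end{equation*}
Thus $\int_J|u-c|\le 6A_q|J|^{1-1/q}\mu(J)^{1/q}$, and \eqref{constant} gives the bound for $F_q(u,J)$. The norm bound follows because $\sum_i\mu(J_i)\le1$ for disjoint intervals $J_i$.
\end{proof}

Lemma \ref{key} and \eqref{mass} already show that $w^{1/q}\in JN_q(Q_0)\setminus L^q(Q_0)$ for every $1<q<\infty$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $1<q<\infty$ and set $t_k:=(1+k^{-1/p})^{1/q}-1$. Since $t_k/k^{-1/p}\to1/q$, the series $\sum_k t_k^q$ converges if and only if $q>p$. We have
\begin{equation*}
f^{1/q}=w^{1/q}+r,
\end{equation*}
where $r=t_kw^{1/q}$ on the left half of each gap of level $k$ and $r=0$ elsewhere.

If $q>p$, then \eqref{mass} gives
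\begin{equation*}
\int_{Q_0} r^q=\frac14\sum_{k=1}^\infty t_k^q<\infty .
\end{equation*}
So $r\in L^q(Q_0)\subset JN_q(Q_0)$. As $w^{1/q}\in JN_q(Q_0)$ by Lemma \ref{key}, we get $f^{1/q}\in JN_q(Q_0)$.

If $q\le p$, we test with the gaps, which are disjoint. On a gap $G$ of level $k$ the function $f^{1/q}$ is constant on each half, and its two values differ by $t_k(3/2)^{k/q}$. Hence $F_q(f^{1/q},G)=(t_k/2)^q\int_G w$, and \eqref{mass} gives
\begin{equation}
\label{diverge}
\sum_{G} F_q(f^{1/q},G)=2^{-q-1}\sum_{k=1}^\infty t_k^q=\infty .
\end{equation}
Thus $f^{1/q}\notin JN_q(Q_0)$.
\end{proof}

\begin{remark}
If $k^{-1/p}$ is replaced by any positive sequence $\varepsilon_k\to0$, the same proof shows that $f^{1/q}\in JN_q(Q_0)$ if and only if $\sum_k\varepsilon_k^q<\infty$. For instance, with $\varepsilon_k=(k\log^2(k+1))^{-1/p}$ this happens exactly when $q\ge p$.
\end{remark}

As in \cite{DHKY,T}, the example passes to higher dimensions by adding variables on which it does not depend.

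\begin{corollary}
Theorem \ref{main} holds for every bounded cube $Q_0\subset\mathbb{R}^n$.
\end{corollary}

\begin{proof}
By translation and dilation it suffices to consider $Q_0=[0,1]^n$ with $n\ge2$. For a function $u$ on $[0,1]$ put $\tilde u(x):=u(x_1)$. If $Q=J\times R$ is a subcube, where $J$ is an interval and $R\subset\mathbb{R}^{n-1}$, then
\begin{equation*}
F_q(\tilde u,Q)=|R|\,F_q(u,J).
\end{equation*}
Lemma \ref{key} therefore gives $F_q(\tilde w^{1/q},Q)\le(12A_q)^q\nu(Q)$, where $\nu$ is the product of $\mu$ and Lebesgue measure on $[0,1]^{n-1}$. Hence $\tilde w^{1/q}\in JN_q(Q_0)$. For $q>p$ we have $\tilde r\in L^q(Q_0)$, and so $\tilde f^{1/q}\in JN_q(Q_0)$. For $q\le p$ and each gap $G$ of level $k$, cut $G\times[0,1]^{n-1}$ into $3^{k(n-1)}$ cubes of side length $3^{-k}$. Together they contribute $F_q(f^{1/q},G)$, so $\tilde f^{1/q}\notin JN_q(Q_0)$ by \eqref{diverge}.
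\end{proof}

\section{Two examples for the subspace $VJN_p$}
\label{vanishing}

We return to $Q_0=[0,1]$ and fix $1<p<\infty$. The following analogue of $VMO$ is studied in \cite{TYY,T}.

\begin{definition}[$VJN_p$]
A function $u\in JN_p(Q_0)$ belongs to $VJN_p(Q_0)$ if the supremum of $\sum_iF_p(u,J_i)$, over all families of disjoint intervals $J_i\subset Q_0$ of length at most $a$, tends to zero as $a\to0$.
\end{definition}

Takala \cite[Section 4]{T} used towers to separate this space from both $JN_p$ and $L^p$. The function $w$ serves the same purpose.

\begin{proposition}
We have $w^{1/p}\in JN_p(Q_0)\setminus VJN_p(Q_0)$. The function $v$ that equals $(w/k)^{1/p}$ on $U_k$, $k\ge1$, and vanishes on the Cantor set belongs to $VJN_p(Q_0)\setminus L^p(Q_0)$.
\end{proposition}

\begin{proof}
Both functions are in $JN_p(Q_0)$ by Lemma \ref{key}. If $\phi$ is the increasing affine map of $Q_0$ onto a block $I$ of level $m$, then $w\circ\phi=(3/2)^mw$. It follows that $F_p(w^{1/p},I)=2^{-m}F_p(w^{1/p},Q_0)$. For every $m$, the sum over the $2^m$ blocks of length $3^{-m}$ is therefore $F_p(w^{1/p},Q_0)>0$. Hence $w^{1/p}\notin VJN_p(Q_0)$.

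By \eqref{mass} we have $\int_{Q_0}v^p=\frac12\sum_k1/k=\infty$. Given $N\ge1$, let $s$ equal $v$ on $U_1\cup\dots\cup U_N$ and zero elsewhere. Then $s$ is a nonnegative step function with fewer than $2^{N+1}$ jumps, and $F_p(s,J)=0$ unless $J$ contains a jump. Moreover Lemma \ref{key} applies to $N^{1/p}(v-s)$. For disjoint intervals $J_i$ of length at most $a$, Minkowski's inequality now gives
\begin{equation*}
\Big(\sum_i F_p(v,J_i)\Big)^{1/p}
\le (2^{N+1}a)^{1/p}\,\|s\|_{L^\infty}+12A_pN^{-1/p}.
\end{equation*}
Letting first $a\to0$ and then $N\to\infty$ shows that $v\in VJN_p(Q_0)$.
\end{proof}

\end{document}
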